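\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Strategic Communication Beyond Expected Additive Utility: Hidden Modes and the Strong Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Treust and Tomala characterized the best expected utility of an encoder that commits to a code and faces a self-interested decoder with side information, when both utilities are sums over the stages. We allow the utilities to be arbitrary continuous functions of the empirical distribution. The limit value exists for every source and depends on the channel only through its capacity. Under a condition on the side information that we call tameness, which holds whenever the source has full support, this value has a single-letter expression. The expression involves a second auxiliary variable, a mode that is drawn once per block and stays hidden from the decoder. We then determine when the original formula is valid for all utilities, and when it admits a strong converse. Both hold if and only if the side information is tame and its transition matrix has linearly independent rows. In particular, the strong converse fails without side information. For a positive matrix with independent rows, the probability of beating the value is $O(\log n/\sqrt n)$, and this order is attained.
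\end{abstract}

\section{Introduction}

Can a strategic encoder do better than its single-letter value? On average it cannot. Le Treust and Tomala \cite[Main Result]{LT18} consider an i.i.d.\ source, a memoryless channel, and a decoder that has side information and best-replies to the announced code. They prove that the encoder's optimal expected utility converges to the value of a one-shot persuasion problem under the constraint $I(U;W|Z)\le C$. Their theorem concerns the mean of a sum. It leaves open the law of the utility realized on a block, and it does not cover a device that is risk-averse or has a target to reach.

In Economics, strategic transmission goes back to Crawford and Sobel \cite{CS}, and transmission with commitment to Kamenica and Gentzkow \cite{KG}. The capacity constraint was introduced in \cite{LT19}. A separate line of work lets the sender choose an \emph{ambiguous} experiment, that is, a family of experiments of which the receiver does not know the one in use \cite{BLL,CKMR}. Halevy and Feltkamp \cite{HF} observed that risk aversion over bundled, correlated risks can resemble ambiguity aversion.

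In Information Theory, the Gaussian strategic problem is treated in \cite{ALB}. The theorem of \cite{LT18} was developed in \cite{LT19b}, compared with other solution concepts in \cite{LT20}, and extended to networks in \cite{BL21,BL22}. These characterizations all concern expected additive utilities. When the devices cooperate, the problem is that of Wyner and Ziv \cite{WZ} and Merhav and Shamai \cite{MS}. Wyner--Ziv coding has an exponential strong converse \cite{Oohama}, and a class of non-additive distortions is studied in \cite{SV}. We know of no earlier strong converse, and no earlier result for non-additive utilities, in the model of \cite{LT18}.

One new feature drives our results. The encoder may toss a single secret coin and then be truthful, or misleading, on the whole block. This has no effect on an expected sum, but it changes the law of the sum. It works only if the side information does not reveal the coin. Our contributions are the following.
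\begin{itemize}
\item We extend the theorem of \cite{LT18} to all continuous utilities of the empirical distribution. The limit always exists, and it has a single-letter expression when the side information is tame (Theorem \ref{th:main}).
\item We give a necessary and sufficient condition on the source for the strong converse. The same condition decides whether the formula of \cite{LT18} holds for all utilities (Theorem \ref{th:strong}).
\item For sources of full support that satisfy this condition, we show that the worst-case speed of the strong converse is exactly $\log n/\sqrt n$ (Theorem \ref{th:speed}).
\end{itemize}

The proofs borrow the pinning lemma \cite{Montanari,RT}, the likelihood encoder \cite{Cuff,SCP}, spectrum slicing \cite{Han} and Poisson codebooks \cite{LA}. The converse rests on the idea that changing one noise symbol barely changes the law of the noise, which is familiar from threshold theorems for codes \cite{TZ,PSW}.

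Sec.~\ref{sec:problem} describes the model, Sec.~\ref{sec:char} states the results, and Sec.~\ref{sec:ex} gives binary examples. The proofs are in App.~\ref{app:prelim}--\ref{app:speed}.

\section{Strategic Coding Problem}\label{sec:problem}

\subsection{Coding Strategies and Utility Functions}

All alphabets are finite and logarithms are natural. The pairs $(U_i,Z_i)$ are i.i.d.\ with law $P(u,z)$, where $|\mc U|\ge2$ and $P(u)>0$ for all $u$. The channel $\mc T(y|x)$ is memoryless, with capacity $C>0$. We write $\Delta(\mc A)$ for the set of laws on $\mc A$, and $A-B-D$ for a Markov chain.

\begin{definition}[Strategies]
An encoding strategy is a map $\sigma:\mc U^n\to\Delta(\mc X^n)$. A decoding strategy is a map $\tau:\mc Y^n\times\mc Z^n\to\Delta(\mc V^n)$. We denote by $\hat Q$ the empirical distribution of $(U^n,Z^n,V^n)$.
\end{definition}

\begin{definition}[Utility Functions]
The encoder and the decoder receive $F_\se(\hat Q)$ and $F_\sd(\hat Q)$, where $F_\se,F_\sd:\Delta(\mc U\times\mc Z\times\mc V)\to\mathbb R$ are continuous. The utilities are \emph{additive} if $F_\se(Q)=\E_Q[\phi_\se]$ and $F_\sd(Q)=\E_Q[\phi_\sd]$ for some functions $\phi_\se,\phi_\sd$ of $(u,z,v)$.
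\end{definition}

\subsection{Bayesian Persuasion Game}

The encoder commits to $\sigma$, and the decoder then selects $\tau$.

\begin{definition}[Best Replies]
For $\varepsilon\ge0$, let $\BR^\varepsilon(\sigma)$ be the set of $\tau$ that maximize $\E F_\sd(\hat Q)$ up to $\varepsilon$. The encoder can guarantee
\begin{equation}
\Phi^{n,\varepsilon}=\sup_\sigma\ \min_{\tau\in\BR^\varepsilon(\sigma)}\E F_\se(\hat Q).
\end{equation}
For additive utilities, its best chance of reaching the level $c$ is
\begin{equation}
p_n(c)=\sup_\sigma\ \max_{\tau\in\BR^0(\sigma)}\PP\Big\{\frac1n\sum_{i=1}^n\phi_\se(U_i,Z_i,V_i)\ge c\Big\}.
\end{equation}
\end{definition}

The quantity studied in \cite{LT18} is $\Phi^{n,0}$ for additive utilities.

\section{Characterizations}\label{sec:char}

\subsection{Program with a Hidden Mode}

\begin{definition}[Target Distributions]\label{def:target}
Let $\Q$ be the set of laws $\pi(\theta)P(u,z)Q(w|u,\theta)$ of finite random variables $(\Theta,U,Z,W)$ such that
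\begin{equation}\label{eq:constraints}
I(\Theta;W,Z)=0,\qquad I(U;W|Z,\Theta=\theta)\le C\quad\text{whenever }\pi(\theta)>0.
\end{equation}
We call $\Theta$ the \emph{mode}. For a reply $\kappa(v|w,z)$, let $Q_{\theta,\kappa}$ be the law of $(U,Z,V)$ given $\Theta=\theta$. Let $\BR(Q)$ be the set of $\kappa$ that maximize $\sum_\theta\pi(\theta)F_\sd(Q_{\theta,\kappa})$, and put
\begin{equation}\label{eq:sharp}
\Phi^\sharp=\sup_{Q\in\Q}\ \min_{\kappa\in\BR(Q)}\ \sum_\theta\pi(\theta)F_\se(Q_{\theta,\kappa}).
\end{equation}
Let $\Phi^\star$ be the same expression with $\Theta$ constant. Let $\bar\Phi^\star$ be obtained from $\Phi^\star$ by replacing $\min$ with $\max$.
\end{definition}

Some comments are in order.
\begin{itemize}
\item For additive utilities, $\Phi^\star$ is the value of \cite{LT18}. In that case $\Phi^\sharp=\Phi^\star$: one can average over $\theta$, because $I(U;W|Z)$ is convex in $Q(w|u)$.
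\item One may take $|\mc W|\le|\mc V|^{|\mc Z|}$. Indeed, replace $W$ by a plan $(V_z)_{z\in\mc Z}$ with $V_z\sim\kappa(\cdot|W,z)$, where $\kappa$ is the selected best reply. This preserves \eqref{eq:constraints}, keeps the outcome of $\kappa$ available, and creates no new outcome.
\item If $F_\se,F_\sd$ are polynomials of degree at most $r$, then $\binom{|\mc U||\mc W|+r}{r}$ modes suffice. This follows from Carath\'eodory's theorem, applied to the moments of $Q(\cdot|\cdot,\Theta)$. We claim no bound for general continuous utilities.
\item For concave increasing transforms of additive utilities, \eqref{eq:sharp} is a version of the ambiguous persuasion problem of \cite{CKMR}, with the additional constraints \eqref{eq:constraints}.
\end{itemize}

\begin{definition}[Tame Side Information]\label{def:tame}
Let $(U,W)$ have any law $Q$, with $W$ finite and with an arbitrary marginal on $\mc U$. Draw $Z$ and $Z'$ independently from $P(\cdot|U)$, and let $Q(w|z)$ be the posterior of $W$ given $Z=z$. The pair $(U,W)$ is \emph{flat} if $Q(W|Z)=Q(W|Z')$ almost surely. The side information is \emph{tame} if every flat pair satisfies $Q(\cdot|Z)=Q(\cdot|Z')$ almost surely.
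\end{definition}

Flatness is a zero-dispersion condition: the information density of $(W,Z)$ is a function of $(U,W)$.

\begin{remark}[Examples]\label{rem:tame}
The side information is tame if some $z_0$ has $P(z_0|u)>0$ for all $u$. Indeed, flatness then gives $Q(w|z)\in\{0,Q(w|z_0)\}$, and both posteriors sum to one. This covers sources of full support, the absence of side information, and any side information that is erased with positive probability. The case where $Z$ is a function of $U$ is tame as well. In contrast, let $\mc U=\mathbb Z/3\mathbb Z$ and let $Z$ be uniform on $\{U,U+1\}$. This is not tame, as one sees by taking $W=U$ uniform.
\end{remark}

\subsection{Main Result}

\begin{theorem}[Main Result]\label{th:main}
Let $F_\se$ and $F_\sd$ be continuous.
\begin{enumerate}
\item For every source,
\begin{equation}
\lim_{\varepsilon\downarrow0}\liminf_{n\to\infty}\Phi^{n,\varepsilon}=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\Phi^{n,\varepsilon}=:\Phi^\infty.
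\end{equation}
This value depends on the channel only through $C$, and $\Phi^\infty\ge\Phi^\sharp$.
\item If the side information is tame, then $\Phi^\infty=\Phi^\sharp$.
\item Let $\Phi^\infty(t)$ be the value when the decoder's utility is $F_\sd+tF_\se$. It is nondecreasing in $t$, and exact best replies satisfy
\begin{equation}\label{eq:exact}
\Phi^\infty(0)\le\liminf_{n}\Phi^{n,0}\le\limsup_n\ \sup_\sigma\max_{\tau\in\BR^0(\sigma)}\E F_\se(\hat Q)\le\Phi^\infty(0+).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in App.~\ref{app:prelim}--\ref{app:converse}. A monotone function has countably many jumps. So for all but countably many of the utilities $F_\sd+tF_\se$, the value with exact best replies converges to $\Phi^\infty(t)$, however ties are broken.

For additive utilities, parts 1 and 3 contain the achievability result of \cite{LT18}. The converse of \cite{LT18}, namely $\Phi^{n,0}\le\Phi^\star$, then gives $\Phi^\infty=\Phi^\star$ for every source.

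\begin{corollary}[Probability of Reaching a Target]
Let the side information be tame. The identity $\Phi^\infty=\Phi^\sharp$ also holds for $F_\se(Q)=\UN\{\E_Q[\phi_\se]\ge c\}$, at every $c$ where the monotone function $c\mapsto\Phi^\sharp$ is continuous.
\end{corollary}

Indeed, both sides are monotone in $F_\se$, and a continuous function lies between the indicators of any two distinct levels.

\subsection{Strong Converse}

Consider additive utilities and $c<\Phi^\star$. Theorem \ref{th:main}, applied to a continuous approximation of the indicator, shows that the encoder can reach $c$ with probability tending to one against every best reply. We now look above the value.

\begin{theorem}[Strong Converse]\label{th:strong}
For a given source and channel, the following are equivalent.
\begin{enumerate}
\item[(i)] The side information is tame and the vectors $P(\cdot|u)$, $u\in\mc U$, are linearly independent.
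\item[(ii)] $\Phi^\infty=\Phi^\star$ for every $\mc V$ and all continuous utilities.
\item[(iii)] $p_n(c)\to0$ for every $\mc V$, all additive utilities and every $c>\bar\Phi^\star$.
\end{enumerate}
If (i) fails, there are additive utilities and a level $c>\bar\Phi^\star$ that the encoder reaches with probability at least $1/(2e)-o(1)$ against every best reply.
\end{theorem}

\begin{theorem}[Speed]\label{th:speed}
Suppose that $P(z|u)>0$ for all $(u,z)$ and that the vectors $P(\cdot|u)$ are linearly independent. For all additive utilities and every $c>\bar\Phi^\star$,
\begin{equation}
p_n(c)=O\big(\log n/\sqrt n\big).
\end{equation}
For each such source and each channel, there are additive utilities and $c>\bar\Phi^\star$ such that $p_n(c)=\Omega(\log n/\sqrt n)$.
\end{theorem}

These theorems are proved in App.~\ref{app:strong} and \ref{app:speed}. Along the family $F_\sd+tF_\se$, the optimality of best replies gives $\Phi^\star(t)\le\bar\Phi^\star(t)\le\Phi^\star(t')$ for $t<t'$. Hence $\bar\Phi^\star=\Phi^\star$ except for countably many $t$. Sec.~\ref{sec:parity} shows that $\bar\Phi^\star$ cannot be replaced by $\Phi^\star$ in general.

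\begin{remark}[Role of Tameness]
Tameness cannot be dropped from part 2 of Theorem \ref{th:main}. Independent rows force $\Phi^\sharp=\Phi^\star$ (App.~\ref{app:strong}). So, among sources with independent rows, \eqref{eq:sharp} is the value for all utilities if and only if the side information is tame. It fails for the ternary source of Remark \ref{rem:tame}. For sources that are not tame, we prove that the limit exists, but we do not obtain a single-letter expression for general utilities.
\end{remark}

\section{Examples with a Binary Source}\label{sec:ex}

In this section $U$ is uniform on two symbols.

\subsection{Failure of the Strong Converse}

Let $\mc V=\mc U$ and $\phi_\se=\UN\{u\ne v\}=1-\phi_\sd$. Suppose that there is no side information and that $C=\log2-H_b(d)$, where $H_b$ is the binary entropy and $0\le d<1/2$. Then $\Phi^\star=\bar\Phi^\star=1/2$, and yet
\begin{equation}
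\lim_n p_n(c)=\frac{1/2-d}{c-d}\qquad\text{for }\ \tfrac12<c<1-d.
\end{equation}

For the lower bound, let $W$ be the output of a binary symmetric channel. Its crossover is $c'\in(c,1-d]$ in a mode of probability $p$, and $d$ in the other mode. This target is in $\Q$. If $pc'+(1-p)d<1/2$, the only best reply is $V=W$.

For the upper bound, Fano's inequality shows that the error rate is at least $d$ in every mode. If $0\le F_\se\le1$, a best reply for $F_\sd+tF_\se$ has mean error rate at most $1/2+t$. We conclude by Markov's inequality and \eqref{eq:exact}, with $F_\se$ a continuous approximation of the indicator.

Now let $Z$ be the output of a binary symmetric channel with crossover $s\in(0,1/2)$. Then $\bar\Phi^\star=s$, and $p_n(c)=O(\log n/\sqrt n)$ for every $c>s$. Arbitrarily weak side information restores the strong converse.

\subsection{A Risk-Averse Decoder}

Let $\mc U=\{\pm1\}$ and $C\ge\log2$, without side information. The decoder places a bet $v\in\{\pm1,\pm2\}$, and a large bet costs a fee $\eta>0$:
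\begin{equation}
\phi_\sd=uv-\eta\UN\{|v|=2\},\qquad\phi_\se=uv\UN\{|v|=1\}.
\end{equation}
The encoder's utility is additive. The decoder's is $f(\E_Q[\phi_\sd])$, where $f(x)=x-x^2/4$ is strictly increasing for $x\le2$.

With one mode, $f$ is irrelevant. Small bets are placed only when the posterior mean of $U$ lies in $[-\eta,\eta]$, so $\Phi^\star\le\eta$.

Now take $W=\Theta U$, with $\pi(1)=3/4$ and $\pi(-1)=1/4$. A reply with $x=\E[VW]$ and $b=\PP\{|V|=2\}$ gives the decoder
\[
\E f(\Theta x-\eta b)\le x/2-x^2/4,
\]
with equality only if $b=0$. The unique best reply is therefore $V=W$, and $\Phi^\infty\ge1/2$. The ratio $\Phi^\infty/\Phi^\star$ is unbounded as $\eta\to0$.

\subsection{Ties}\label{sec:parity}

Let $Z$ be a binary symmetric observation of $U$ with crossover $s\in(0,1/2)$, and let $\mc T$ be noiseless. Take $\mc V=\{0,1\}$, $\phi_\se=v$ and $\phi_\sd=v\,(\UN\{u=z\}-1+s)$. The decoder strictly prefers $v=1$ only if $Z$ is the strictly more likely source symbol given $W$. Hence $\Phi^\star\le1-s$.

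Suppose that the encoder sends the parity of $U^n$, and put $r=1-2s$. With probability $(1+r^n)/2$ it equals the parity of $Z^n$. The posterior probability that $U_i=Z_i$ is then $(1-s)(1+r^{n-1})/(1+r^n)>1-s$ for every $i$. So the encoder obtains utility $1$ with probability above $1/2$.

\appendices

\section{Preliminaries for Theorem \ref{th:main}}\label{app:prelim}

An \emph{experiment} is a discrete random variable $S$ with $S-U^n-Z^n$. A strategy $\sigma$ is identified with the experiment $Y^n$. The decoder observes $O=(S,Z^n)$. For a set $A$ of stages, $O_{-A}$ denotes $O$ with $Z_A$ removed. We put $h=H(U|Z)-C$.

We write $\PP_{X|O}$ for the posterior law of $X$, and $\PP(X|O)$ for its value at the realized $X$. If $X$ takes at most $m$ values, then
\begin{equation}\label{eq:tail}
\PP\{-\log\PP(X|O)>\log m+t\}\le e^{-t},\qquad\|\log\PP(X|O)\|_{L^2}\le\log m+2.
\end{equation}
The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.

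\subsection{Reduction to Decision Problems}

For continuous $F$, let $\val_S(F)$ be the maximum of $\E F(\hat Q)$ over decoders that observe $O$. For $Q\in\Q$, let $\val_Q(F)=\max_\kappa\sum_\theta\pi(\theta)F(Q_{\theta,\kappa})$.

\begin{proposition}\label{prop:core}
Fix continuous $F,F'$ and put $D(\cdot)=\val_\cdot(F)-\val_\cdot(F')$. As $n\to\infty$, $\sup_\sigma D(\sigma)$ converges to a limit that depends on the channel only through $C$. The limit is at least $\sup_{Q\in\Q}D(Q)$, with equality if the side information is tame.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem \ref{th:main} from Proposition \ref{prop:core}]
Put $F_t=F_\sd+tF_\se$. The function $t\mapsto\val_\sigma(F_t)$ is convex, and the encoder's utility under a best reply for $F_t$ is a subgradient at $t$. For $s<t$, let
\[
\lambda_n(s,t)=\sup_\sigma\frac{\val_\sigma(F_t)-\val_\sigma(F_s)}{t-s},\qquad\lambda(s,t)=\lim_n\lambda_n(s,t).
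\]
Let $t>0$. Any $\tau\in\BR^\varepsilon(\sigma)$ satisfies $\val_\sigma(F_{-t})\ge\val_\sigma(F_0)-\varepsilon-t\,\E F_\se$. Hence $\Phi^{n,\varepsilon}\ge\lambda_n(-t,0)-\varepsilon/t$. If $2t\|F_\se\|_\infty\le\varepsilon$, a best reply for $F_{-t}$ belongs to $\BR^\varepsilon(\sigma)$. Hence $\Phi^{n,\varepsilon}\le\lambda_n(-t,0)$ for such $t$. Both double limits therefore equal $\sup_{t>0}\lambda(-t,0)$.

For $Q\in\Q$, the minimum in \eqref{eq:sharp} is the left derivative at $0$ of $t\mapsto\val_Q(F_t)$, which is the supremum of the slopes over $[-t,0]$. Parts 1 and 2 follow.

The same argument gives $\Phi^\infty(t)=\sup_{s<t}\lambda(s,t)$, which is nondecreasing by convexity. An exact best reply for $F_0$ gives the encoder at most $\lambda_n(0,t)$ for every $t>0$. Together with $\Phi^{n,\varepsilon}\le\Phi^{n,0}$, this proves part 3.
\end{IEEEproof}

\subsection{Three Lemmas}

Fix a finite set of modes. Let $g$ be the law of a pair $(Z,\rho)$, where $\rho$ is a probability vector indexed by $(\theta,u)$. Put $\tilde F(x)=\|x\|_1F(x/\|x\|_1)$ and $\tilde F(0)=0$, and define
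\begin{equation}\label{eq:Lambda}
\Lambda_F(g)=\sup\sum_\theta\tilde F(x_\theta),\qquad x_\theta(u,z,v)=\E\big[\rho(\theta,u)\UN\{Z=z,V=v\}\big].
\end{equation}
The supremum is over all conditional laws of $V$ given $(Z,\rho)$.

The map $\Lambda_F$ is continuous for weak convergence. Indeed, $\tilde F$ is uniformly continuous on sub-probability vectors, and $V$ can be carried from one law to a nearby law along an optimal coupling. If $Q\in\Q$ and $g_Q$ is the law of $(Z,Q_{\Theta U|WZ})$, then $\val_Q(F)=\Lambda_F(g_Q)$.

\begin{lemma}[Value of an Experiment]\label{lem:value}
Let $\Theta$ be any finite random variable, and put
\[
\rho_i=\PP_{\Theta U_i|O},\qquad G=\frac1n\sum_i\delta_{(Z_i,\rho_i)},\qquad\eta=\frac1{n^2}\sum_{i,j}I(U_i;U_j|O,\Theta).
\]
Then $|\val_S(F)-\E\Lambda_F(G)|\le\omega_F(\eta+1/n)$. The nondecreasing function $\omega_F$ depends only on $F$ and tends to $0$ at $0$.
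\end{lemma}

\begin{IEEEproof}
Consider a decoder that draws the $V_i$ independently given $O$. This includes the deterministic decoders, one of which is optimal. By Pinsker's inequality, the conditional variance given $(O,\Theta)$ of each entry of $\hat Q$ has mean at most $\sqrt\eta+1/n$. So $\E F(\hat Q)$ is within $\omega_F(\eta+1/n)$ of $\E F(\E[\hat Q|O,\Theta])$.

Given $O$, the latter expectation equals $\sum_\theta\tilde F(x_\theta)$ as in \eqref{eq:Lambda}, with $g=G$. The conditional law of $V$ is the average law of $V_i$ over the stages with a given value of $(Z_i,\rho_i)$. Every conditional law arises in this way.
\end{IEEEproof}

The next lemma is the pinning lemma of \cite{Montanari,RT}.

\begin{lemma}[Pinning]\label{lem:pin}
Let $k,b\ge1$ and let $J=(J_1,\dots,J_k)$ be independent uniform stages. There is a set $B$ of at most $b$ stages with the following property. The divergence of $\PP_{U_J|J,O,U_B}$ from the product of its marginals has mean at most $k^2\log|\mc U|/b$.
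\end{lemma}

\begin{IEEEproof}
Take an infinite sequence $I_0,I_1,\dots$ of independent uniform stages. The entropies $e_r=H(U_{I_0}|O,(I_l)_l,U_{I_1},\dots,U_{I_r})$ are nonincreasing and lie in $[0,\log|\mc U|]$. If $B$ consists of $r$ random stages, the mean divergence is $\sum_{l<k}(e_r-e_{r+l})\le k(e_r-e_{r+k})$. Average over $0\le r<b$, and fix a good realization of $B$.
\end{IEEEproof}

For $k=2$, this gives $\eta\le4\log|\mc U|/b$ in Lemma \ref{lem:value}, with $\Theta=U_B$.

\begin{lemma}[Residual Entropy]\label{lem:entropy}
Fix $\delta>0$. Uniformly over $\sigma$, and over variables $\Theta$ with at most $e^{\delta n}$ values, the following hold with probability $1-O(1/n)$:
\[
-\frac1n\log\PP(U^n|O)\ge h-\delta,\qquad\frac1n\sum_iH(\PP_{U_i|O,\Theta})\ge h-4\delta.
\]
\end{lemma}

\begin{IEEEproof}
Let $R$ be the capacity-achieving output law, so that the divergence of $\mc T(\cdot|x)$ from $R$ is at most $C$ for all $x$. By Bayes' rule,
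\[
\PP(U^n|O)=P(U^n|Z^n)\cdot\frac{\mc T^n(Y^n|X^n)}{R^n(Y^n)}\cdot\frac{\PP(Y^n|U^n)}{\mc T^n(Y^n|X^n)}\cdot\frac{R^n(Y^n)}{\PP(Y^n|Z^n)}.
\]
Chebyshev's inequality controls the logarithms of the first two factors, conditionally on $X^n$ for the second. The last two factors have mean at most one, so Markov's inequality controls them. This gives the first bound.

Next, $\PP(U^n|O,\Theta)\le\PP(U^n|O)/\PP(\Theta|O)$. By \eqref{eq:tail}, the nonnegative variable $-\frac1n\log\PP(U^n|O,\Theta)$ is at least $h-3\delta$ outside an event of probability $O(1/n)$. With probability $1-O(1/n)$, this event has conditional probability at most $\delta/\log|\mc U|$ given $(O,\Theta)$. In that case $H(\PP_{U^n|O,\Theta})\ge n(h-4\delta)$. Subadditivity of entropy gives the second bound.
\end{IEEEproof}

\section{Achievability Proof of Theorem \ref{th:main}}\label{app:ach}

This appendix proves Proposition \ref{prop:core}, except for the equality under tameness. Call a sequence of finite experiments $S_k$ on $k$ stages \emph{feasible} if
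\[
-\tfrac1k\log\PP(U^k|S_k,Z^k)\ge h-o_P(1).
\]

\subsection{Coding a Feasible Experiment}

\begin{lemma}\label{lem:code}
If $(S_k)$ is feasible, then $\liminf_n\sup_\sigma D(\sigma)\ge\liminf_kD(S_k)$.
\end{lemma}

\begin{IEEEproof}
Fix $\gamma\in(0,1)$, let $k=\lfloor(1-\gamma)n\rfloor$, and take $\delta>0$ with $(1-\gamma)(C+7\delta)<C$. We encode only the first $k$ stages. The other stages change $\hat Q$ by at most $2\gamma+o(1)$ in $L^1$, and we let $\gamma\to0$ at the end. So we may ignore them. Write $S=S_k$ and $\ell=-\frac1k\log\PP(Z^k|S)$.

\emph{Step 1: the encoder can predict $\ell$.} Let $\ell_0(U^k,S)$ be the smallest multiple $x$ of $1/k$ with $\PP\{\ell\le x\,|\,U^k,S\}\ge1/k$, truncated at $\bar x=\lceil\log|\mc Z|\rceil+1$. Then $\PP\{\ell\le\ell_0-1/k\}\le1/k$. Also $\PP\{\ell>\bar x\}\to0$ by \eqref{eq:tail}.

Suppose that $\ell_0=x<\bar x$. Given $(U^k,S)$, the sequence $Z^k$ has a product law, under which the set $\{z^k:\PP(z^k|S)\ge e^{-kx}\}$ has probability at least $1/k$. By the blowing-up lemma \cite{Marton}, the Hamming neighbourhood of radius $k^{2/3}$ of any such set has probability $1-o(1)$, uniformly. This neighbourhood depends only on $(S,x)$ and has at most $e^{kx+o(k)}$ elements. Its elements with $\ell>x+\epsilon$ therefore have total probability at most $e^{-k\epsilon+o(k)}$ given $S$. Summing over the $O(k)$ values of $x$ shows that $\ell-\ell_0=o_P(1)$.

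\emph{Step 2: slicing.} Put $T=\lfloor\ell_0/\delta+\xi\rfloor$. Averaging over $\xi\in[0,1]$ gives a shift $\xi$ for which $T=\lfloor\ell/\delta+\xi\rfloor$ with probability $1-o(1)$. So the decoder can guess $T$, and $D((S,T))=D(S)+o(1)$.

Since $T$ takes boundedly many values, \eqref{eq:tail} shows that conditioning on $T$ changes any information density $\imath$ by $O_P(1)$. Moreover, $\imath(Z^k;S)=k(H(Z)-\ell)+o_P(k)$. Feasibility gives
\[
\imath(U^k;S)-\imath(Z^k;S)=\imath(U^k;S|Z^k)\le kC+o_P(k).
\]
Put $r_t=H(Z)-\delta t$. With probability $1-o(1)$,
\begin{equation}\label{eq:slice}
\imath(Z^k;S|T)\ge k(r_T-2\delta),\qquad\imath(U^k;S|T)\le k(r_T+C+2\delta).
\end{equation}

\emph{Step 3: random code.} For each $t$, draw codewords $s(t,m,l)$ independently from $\PP_{S|T=t}$, for $m\le\lceil e^{k(C+6\delta)}\rceil$ and $l\le\lceil e^{k(r_t-3\delta)}\rceil$. Define an ideal law as follows: $T$ keeps its law, $(M,L)$ is uniform, and $U^k$ is drawn from its posterior given $T$ and $S=s(T,M,L)$. The encoder draws $(T,M,L)$ from the ideal conditional law given $U^k$. It sends $(T,M)$ with a channel code of vanishing maximal error probability.

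We use the soft-covering bound \cite{Cuff}: for $N$ independent codewords and any $x$, the mean total variation distance between the induced output law and the target law is at most $\PP\{\imath>x\}+\frac12\sqrt{e^x/N}$. By the second inequality in \eqref{eq:slice}, the true and ideal laws are at distance $o(1)$, on average over the codebook.

Under the ideal law, the decoder recovers $L$ by testing the first inequality in \eqref{eq:slice}. Indeed, a wrong codeword passes with probability at most $e^{-k(r_t-2\delta)}$. Given $(T,M,L)$, the output $Y^n$ is independent of $(U^k,Z^k)$. So the value of any decision problem is within $o(1)$, on average, of its value for a decoder that is told $(T,M,L)$ under the ideal law. The codebook average of the latter value is exactly $\val_{(S,T)}$. Hence some codebook has $D(\sigma)\ge D(S)-o(1)$.
\end{IEEEproof}

\subsection{Target Distributions Are Achievable}

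Let $Q\in\Q$. Draw $\Theta\sim\pi$ once, draw $W_i\sim Q(\cdot|U_i,\Theta)$ independently, and put $S_k=W^k$. By \eqref{eq:constraints}, $\Theta$ is independent of $O=(W^k,Z^k)$. Given $(O,\Theta)$ the $U_i$ are independent. Lemma \ref{lem:value} and the law of large numbers give $D(S_k)\to D(Q)$.

On $\{\Theta=\theta\}$ we have
\[
-\log\PP(U^k|O)=-\log\PP(U^k|O,\Theta)+O_P(1)=kH(U|W,Z,\Theta=\theta)+o_P(k).
\]
So $(S_k)$ is feasible, and Lemma \ref{lem:code} gives $\liminf_n\sup_\sigma D(\sigma)\ge D(Q)$.

\subsection{Existence of the Limit}

Take codes $\sigma_n$, along a subsequence, with $D(\sigma_n)\to\limsup_n\sup_\sigma D(\sigma)$. Let $J$ be a uniform list of $k$ distinct stages. For fixed $k$ and $n\to\infty$, it is close in total variation to an i.i.d.\ list. The variable $S_{k,n}=(J,O_{-J})$ is an experiment on the i.i.d.\ source $(U_J,Z_J)$.

First, take $\Theta=U_B$ from Lemma \ref{lem:pin} for pairs, with $b$ fixed. Apply Lemma \ref{lem:value} to both $\sigma_n$ and $S_{k,n}$. For the latter, $\eta$ is larger by at most $\log|\mc U|/k+o(1)$, and the empirical measure is that of $k$ samples from $G$. Let $n\to\infty$, then $k\to\infty$, then $b\to\infty$. By uniform continuity of $\Lambda_F$ and $\Lambda_{F'}$,
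\begin{equation}\label{eq:sub}
\lim_k\limsup_n|D(S_{k,n})-D(\sigma_n)|=0.
\end{equation}

Second, take $\Theta=U_B$ from Lemma \ref{lem:pin} for $k$-tuples, with $b=\lfloor\sqrt n\rfloor$, and put $\beta_i=\PP_{U_i|O,\Theta}$. Up to an error in total variation that vanishes as $n\to\infty$, the pairs $(J_l,U_{J_l})$ are i.i.d.\ given $(O,\Theta)$, with $U_{J_l}\sim\beta_{J_l}$. Under this i.i.d.\ law, Markov's inequality gives
\[
\PP(U_J|J,O)\le e^{\sqrt k}\prod_l\beta_{J_l}(U_{J_l})
\]
with probability at least $1-e^{-\sqrt k}$. The terms $-\log\beta_{J_l}(U_{J_l})$ have bounded variance. Their mean is $\frac1n\sum_iH(\beta_i)$, which is at least $h-o_P(1)$ by Lemma \ref{lem:entropy}.

So $(S_{k,n(k)})_k$ is feasible if $n(k)$ grows fast enough. Lemma \ref{lem:code} and \eqref{eq:sub} now show that the lower limit of $\sup_\sigma D(\sigma)$ is at least its upper limit. Lemma \ref{lem:code} applies to any channel of capacity $C$, so the limit depends only on $C$.

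\section{Converse Proof of Theorem \ref{th:main}}\label{app:converse}

Throughout this appendix the side information is tame.

\subsection{Resampling One Symbol}

Draw fresh copies $Z_j'\sim P(\cdot|U_j)$. A superscript $j$ indicates that $Z_j$ has been replaced by $Z'_j$.

\begin{lemma}\label{lem:stab}
Fix $m$. Uniformly over all $(\Theta,S)$ such that $(\Theta,S)-U^n-Z^n$ and $\Theta$ has at most $m$ values,
\[
\frac1n\sum_j\E\big\|\PP_{\Theta|O}-\PP_{\Theta|O^j}\big\|_1\longrightarrow0.
\]
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: quantitative tameness.} In the setting of Definition \ref{def:tame}, put
\[
\alpha(W)=\E\min\Big\{1,\Big|\log\frac{Q(W|Z)}{Q(W|Z')}\Big|\Big\},\qquad\beta(W)=\E\|Q(\cdot|Z)-Q(\cdot|Z')\|_1.
\]
For a fixed alphabet $\mc W$, both are continuous in the law of $(U,W)$. Indeed, each term is bounded, and is continuous wherever its weight is positive. By tameness they have the same zeros.

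For a fixed law of $U$, both are averages of functions of $Q_{U|W}$. By Carath\'eodory's theorem, every value of $(\alpha,\beta)$ is thus attained with $|\mc W|\le|\mc U|+2$. By compactness, for each $\epsilon>0$ there is $K$ such that, for all finite $W$,
\begin{equation}\label{eq:ab}
\beta\le\epsilon+K\alpha,\qquad\alpha\le\epsilon+K\beta.
\end{equation}
Write $\alpha(W|R)$ and $\beta(W|R)$ for the averages of these quantities under the conditional law of $(U_j,W)$ given $R$. They also satisfy \eqref{eq:ab}. The quantity in the lemma is the average over $j$ of $\beta(\Theta|O_{-j})$.

\emph{Step 2: setup.} Consider any sequence of instances with $n\to\infty$. Relabel the stages by a uniform permutation, and include it in $S$. All expectations below then depend only on the sizes of the sets involved. For disjoint $A,B,\{j\}$ with $|A|=a$ and $|B|=b$, pass to a subsequence along which
\[
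H(Z_j|O_{-(A\cup j)},U_B)\to f(a,b),\qquad I(\Theta,Z_A;U_j|O_{-A},U_B)\to e(a,b)
\]
for all $a,b$. The function $f$ is bounded, nondecreasing in $a$ and nonincreasing in $b$. The chain rule gives $\sum_be(a,b)\le\log m+a\log|\mc Z|$.

Put $\Delta_j(A,B)=\log\PP(U_B|O_{-A})-\log\PP(U_B|O^j_{-A})$. By Bayes' rule, $\Delta_j(A,B)=d_j(A,B)-d_j(A,\emptyset)$, where
\[
d_j(A,B)=\log\PP(Z_j|O_{-(A\cup j)},U_B)-\log\PP(Z'_j|O_{-(A\cup j)},U_B).
\]
If refining a conditioning lowers an entropy by $x$, it changes the corresponding log-probability by at most $\omega(x)=x+\sqrt{2x}$ in $L^1$. This follows from Pinsker's inequality, because the negative part of a log-likelihood ratio has mean at most the total variation distance.

\emph{Step 3: $U_B$ is almost flat.} Fix $\epsilon>0$. Choose $a$ so that $f(a,0)$ and $f(a,\infty)$ are within $\epsilon$ of their suprema over $a$. Then choose $b$ so that $f(a,b)\le f(a,\infty)+\epsilon$ and $e(a,b)\le\epsilon$.

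Next fix $\epsilon'>0$. Choose $a'\ge a$, and then $b'\ge b$, so large that
\[
f(a'+1,0)-f(a',0)\le\epsilon',\quad f(a'+1,b')-f(a',b')\le\epsilon',\quad f(a',b')\le f(a',\infty)+\epsilon.
\]
Take disjoint sets $A'\supset A$ and $B'\supset B$ of these sizes, and distinct stages $j,k$ outside them. Write $\Delta_j=\Delta_j(A,B)$ and $\Delta'_j=\Delta_j(A',B')$. The conditioning $(A,B')$ refines both $(A,B)$ and $(A',B')$, with limiting entropy gaps at most $\epsilon$ and $2\epsilon$. Also $f(a',0)-f(a,0)\le\epsilon$. Therefore
\begin{align}
\E|\Delta_j-\Delta_j'|&\le6\omega(2\epsilon)+o(1),\label{eq:close}\\
\E|\Delta_j'-\Delta_j(A'\cup k,B')|&\le4\omega(\epsilon')+o(1).\label{eq:stable}
\end{align}

Let $g_j$ be $\Delta'_j$ clipped to $[-1,1]$. Swapping $Z_k$ and $Z'_k$ preserves the joint law, changes the sign of $g_k$, and leaves $\Delta_j(A'\cup k,B')$ unchanged. With \eqref{eq:stable}, this gives $|\E g_jg_k|\le4\omega(\epsilon')+o(1)$. So the average $\bar g$ of the $g_j$ over $j\notin A'\cup B'$ satisfies $\E\bar g^2\le4\omega(\epsilon')+o(1)$.

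Swapping $Z_j$ and $Z_j'$, and then using symmetry and \eqref{eq:tail}, we obtain
\[
\E[\Delta_jg_j]=2\,\E\big[\bar g\log\PP(U_B|O_{-A})\big]\le4(b\log|\mc U|+2)\sqrt{\omega(\epsilon')}+o(1).
\]
Since $\epsilon'$ was chosen after $b$, we can make this at most $\omega(2\epsilon)+o(1)$. By \eqref{eq:close}, $\E g_j^2\le\E[\Delta_j'g_j]\le7\omega(2\epsilon)+o(1)$. Using \eqref{eq:close} once more,
\begin{equation}\label{eq:flatB}
\alpha(U_B|O_{-(A\cup j)})=\E\min\{1,|\Delta_j|\}\le\sqrt{7\omega(2\epsilon)}+6\omega(2\epsilon)+o(1).
\end{equation}

\emph{Step 4: removing $A$ and $B$.} Call a quantity \emph{small} if its upper limit in $n$ tends to $0$ with $\epsilon$. Put $\Xi=(\Theta,Z_A)$ and $R=O_{-(A\cup j)}$. The posterior of $\Xi$ given $(O_{-A},U_B,U_j)$ does not involve $Z_j$. Since $e(a,b)\le\epsilon$, both $\log\PP(\Xi|O_{-A},U_B)$ and $\log\PP(\Xi|O_{-A}^j,U_B)$ are within $\omega(\epsilon)+o(1)$ of $\log\PP(\Xi|R,U_B,U_j)$ in $L^1$. With \eqref{eq:flatB}, it follows that $\alpha(U_B,\Xi|R)$ is small.

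By \eqref{eq:ab}, $\beta(U_B,\Xi|R)$ is small. Taking marginals, $\beta(\Xi|R)$ and $\beta(Z_A|R)$ are small. By \eqref{eq:ab} again, so is
\[
\alpha(\Theta|O_{-j})\le\alpha(\Xi|R)+\alpha(Z_A|R).
\]
A last use of \eqref{eq:ab} shows that $\beta(\Theta|O_{-j})$ is small. It does not depend on $\epsilon$, so it tends to $0$.
\end{IEEEproof}

\subsection{Identification of the Auxiliary Variables}

Take codes $\sigma_n$ with $D(\sigma_n)\to\lim_n\sup_\sigma D(\sigma)$, and fix $b$. Let $\Theta=U_B$ be given by Lemma \ref{lem:pin} for pairs, viewed as an element of $\mc U^b$. Define $\rho_i$ and $G$ as in Lemma \ref{lem:value}. Put $\Gamma_i=\PP_{\Theta U_i|O_{-i}}$, and let $J$ be an independent uniform stage.

The vector $(G,\Theta,\Gamma_J,\rho_J,U_J,Z_J)$ lies in a fixed compact metric space. Along a subsequence it converges in law to some $(G,\Theta,\Gamma,\rho,U,Z)$, with the following properties.
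\begin{enumerate}
\item[(a)] Given $G$, the pair $(Z,\rho)$ has law $G$. The $\Theta$-marginal of $\rho$ is a function $\pi_G$ of $G$.
\item[(b)] Given $(G,\Gamma,\rho,Z)$, the pair $(\Theta,U)$ has law $\rho$.
\item[(c)] $\rho$ is a function of $(\Gamma,Z)$.
\item[(d)] Given $(G,\Theta)$, the symbol $U$ has law $P(u)$.
\item[(e)] Given $(G,\Theta,\Gamma,U)$, the symbol $Z$ has law $P(\cdot|U)$.
\item[(f)] Almost surely, $\int H(\rho'(\cdot|\Theta))\,G(dz,d\rho')\ge h$.
\end{enumerate}

Properties (a) and (b) hold for each $n$, and pass to the limit through continuous test functions.

Property (c) is Bayes' rule. Its denominator $\sum_{\theta,u}\Gamma(\theta,u)P(Z|u)$ is below $\epsilon$ with probability at most $|\mc Z|\epsilon$, so it is positive in the limit.

Property (d) holds because the empirical distribution of $U^n$ converges to $P(u)$.

Property (e) holds for each $n$ with $G^J$ in place of $G$, since $(G^J,\Theta,\Gamma_J)$ does not involve $Z_J$. Lemma \ref{lem:stab}, applied to each pair $(\Theta,U_i)$, shows that the transport distance between $G$ and $G^J$ tends to $0$ in mean. This is the only use of tameness.

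Property (f) follows from Lemma \ref{lem:entropy}. The integral is continuous in $(G,\Theta)$ wherever $\pi_G(\Theta)>0$, and this holds almost surely by (a) and (b).

Now condition on $G=g$ and put $W=\Gamma$. For almost every $g$, properties (d) and (e) give the factorization of Definition \ref{def:target}. By (a)--(c), the posterior of $(\Theta,U)$ given $(W,Z)$ is $\rho$, the pair $(Z,\rho)$ has law $g$, and $\Theta$ is independent of $(W,Z)$. Property (f) then reads $H(U|W,Z,\Theta=\theta)\ge h$ whenever $\pi_g(\theta)>0$. Thus \eqref{eq:constraints} holds.

Replace $W$ by its cell in a refining sequence of finite partitions with vanishing diameter. This preserves \eqref{eq:constraints} and gives targets $Q_r\in\Q$. Martingale convergence gives $g_{Q_r}\to g$. Hence $\Lambda_F(g)-\Lambda_{F'}(g)\le\sup_{Q\in\Q}D(Q)$ for almost every $g$. By Lemma \ref{lem:value},
\[
\lim_nD(\sigma_n)\le\sup_{Q\in\Q}D(Q)+(\omega_F+\omega_{F'})(5\log|\mc U|/b).
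\]
Letting $b\to\infty$ completes the proofs of Proposition \ref{prop:core} and Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:strong}}\label{app:strong}

\subsection{(i) Implies (ii), and (ii) Implies (iii)}

For $Q\in\Q$, the sum $\sum_uP(u)Q(w|u,\theta)P(z|u)$ does not depend on $\theta$. If the rows are independent, neither does $Q(w|u,\theta)$. So $\Phi^\sharp=\Phi^\star$, and (ii) follows from (i) by Theorem \ref{th:main}.

Assume (ii). Take additive utilities and $\bar\Phi^\star<c'<c$. Let $F_\se(Q)=f(\E_Q[\phi_\se])$, where $f:\mathbb R\to[0,1]$ is continuous, vanishes up to $c'$, and equals $1$ from $c$ on. By \eqref{eq:exact} and (ii), $\limsup_np_n(c)$ is at most the one-mode value of the game $(F_\se,F_\sd+tF_\se)$, for every $t>0$.

A best reply in this game is optimal for $F_\sd$ up to $t$. The pairs $(Q,\kappa)$ with one mode and $|\mc W|=|\mc V|^{|\mc Z|}$ form a compact set. So, for small $t$, all such replies give $\E\phi_\se\le c'$. The value is then $0$, which proves (iii).

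\subsection{Two Tools}\label{app:tools}

\emph{Poisson lists.} Consider $k$ stages whose triples $(U_i,W_i,Z_i)$ are i.i.d.\ with law $Q(u,w)P(z|u)$. Choose intensities $a(w^k)>0$. Form a list of decoys in which each $w^k$ appears a Poisson number of times with mean $a(w^k)$, independently of everything else. Toss a secret fair coin, and on heads add the true $W^k$ to the list. Disclose the multiplicities $N(w^k)$.

Adding a point at $w^k$ multiplies the Poisson law by $N(w^k)/a(w^k)$. So the posterior of $u^k$ given $(N,z^k)$ is proportional to
\begin{equation}\label{eq:poisson}
Q(u^k|z^k)+\sum_{w^k}N(w^k)\,\frac{Q(w^k|z^k)}{a(w^k)}\,Q(u^k|w^k,z^k).
\end{equation}

\emph{Transmission.} Let $m=\lfloor\gamma n\rfloor$, where $0<\gamma<1$ and $\gamma\log|\mc U|<C$. Let $S$ be an experiment that depends only on $U^m$. Let $\mc E$ be an event defined in terms of $(U^n,Z^n)$ and the posterior $\PP_{U^n|S,Z^n}$.

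Then $\PP(\mc E)$ is the mean of a function of $\PP_{U^m|S}$. By Carath\'eodory's theorem, some experiment with at most $|\mc U|^m+1$ values gives $\mc E$ the same probability. Send it with a channel code of exponentially small error probability. Outside an event of exponentially small probability, the decoder's posterior is then exponentially close to the posterior under this experiment.

\subsection{(iii) Implies (i)}

Assume that (i) fails. We first find a flat pair with $I(U;W|Z)>0$. If the rows are dependent, two distinct laws of $U$ induce the same law of $Z$, and we let $W$ select one of them at random. If tameness fails, take a flat pair that violates it. Were $I(U;W|Z)$ zero, we would have $Q(\cdot|Z)=Q(\cdot|U)=Q(\cdot|Z')$ almost surely, a contradiction.

By flatness, $Q(W|Z)$ is a function of $(U,W)$, so we may append it to $W$. This leaves $I(U;W|Z)$ unchanged. After this change, $Q(w|z)\in\{0,a(w)\}$ for some numbers $a(w)>0$.

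Take $\lambda>0$ with $\lambda Q(u)\le P(u)$ for all $u$. Mark each stage $i\le m$ with probability $\lambda Q(U_i)/P(U_i)$, and disclose the marks. On the $k$ marked stages the source has law $Q(u)$. Use a Poisson list on these stages, with $a(w^k)=\prod_ia(w_i)$.

Call $w^k$ \emph{compatible} if $Q(w^k|Z^k)>0$. In \eqref{eq:poisson}, each compatible element has weight $1$ and the others have weight $0$. Given the source and the marks, the compatible decoys form a Poisson process of intensity $Q(\cdot|Z^k)$, whose total mass is $1$.

Hence, with probability $1/(2e)$ and independently of the source and the marks, the coin shows tails and there is exactly one compatible decoy $\tilde W^k$. On this event, $\tilde W_i\sim Q(\cdot|Z_i)$ independently of $U_i$. The posterior of $U_i$ at a marked stage is
\[
\mu_i=\tfrac12Q_{U|Z_i}+\tfrac12Q_{U|\tilde W_i,Z_i}.
\]
The variable $\|\mu_i\|_2^2-\mu_i(U_i)$ then has mean $\frac14\E\|Q_{U|WZ}-Q_{U|Z}\|_2^2>0$. At the other stages, the same function of the posterior has mean $0$. By the law of large numbers, there is $c>0$ such that
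\begin{equation}\label{eq:fooled}
\PP\Big\{\frac1n\sum_i\big(\|\mu_i\|_2^2-\mu_i(U_i)\big)\ge2c\Big\}\ge\frac1{2e}-o(1).
\end{equation}

Let $\mc V$ be a finite Euclidean $\eta$-net of $\Delta(\mc U)$, with $\eta=c/4$. Put
\[
\phi_\sd=2v(u)-\|v\|_2^2,\qquad\phi_\se=\|v\|_2^2-v(u).
\]
A best reply to a belief $\mu$ is a point $v$ of the net nearest to $\mu$. The encoder then expects $\langle v,v-\mu\rangle\le\eta$, so $\bar\Phi^\star\le\eta<c$. Replacing $\mu_i$ by $V_i$ changes each term of \eqref{eq:fooled} by at most $3\eta$. Transmitting the experiment as in App.~\ref{app:tools}, the encoder reaches $c$ with probability at least $1/(2e)-o(1)$ against every best reply.

\section{Proof of Theorem \ref{th:speed}}\label{app:speed}

The letter $K$ denotes constants that do not depend on $n$ or on the strategies.

\subsection{Upper Bound}

It suffices to consider deterministic best replies. Put $q_i=\PP_{U_i|O_{-i}}$, and let $q^z$ be the update of a belief $q$ by the symbol $z$. Thus $\PP_{U_i|O}=q_i^{Z_i}$. By positivity, $q\mapsto q^z$ is Lipschitz.

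\emph{Step 1: an information bound.} Suppose that $(\Theta,S)-U^n-Z^n$ and that $\Theta$ has at most $m$ values. For every set $A$,
\begin{equation}\label{eq:russo}
\sum_{j\notin A}I(\Theta;Z_j|O_{-(A\cup j)})\le K(1+\log m)\sqrt n.
\end{equation}
To see this, fix $z_0$, and put $g_j=1-\UN\{Z_j=z_0\}/P(z_0|U_j)$ and $L=\log\PP(\Theta|O_{-A})$. By Gibbs' inequality,
\[
\E[Lg_j]=-H(\Theta|O_{-A})-\E\log\PP(\Theta|O_{-(A\cup j)},Z_j=z_0)\ge I(\Theta;Z_j|O_{-(A\cup j)}).
\]
The $g_j$ are bounded and orthogonal. So \eqref{eq:russo} follows from \eqref{eq:tail} and the Cauchy--Schwarz inequality.

\emph{Step 2: empirical Markov property.} For Lipschitz $f$, put
\[
x_i=f(q_i,U_i,Z_i)-\sum_zP(z|U_i)f(q_i,U_i,z).
\]
For $j\ne i$, define $x_{ij}$ in the same way from $\PP_{U_i|O_{-\{i,j\}}}$. Both $x_i$ and $x_{ij}$ are centered given $(U^n,O_{-i})$, and $x_{ij}$ does not involve $Z_j$. Hence, by Pinsker's inequality,
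\[
\E[x_ix_j]=\E[(x_i-x_{ij})(x_j-x_{ji})]\le K\big[I(U_i;Z_j|O_{-\{i,j\}})+I(U_j;Z_i|O_{-\{i,j\}})\big].
\]
By \eqref{eq:russo} and Chebyshev's inequality, $\PP\{|\frac1n\sum_ix_i|>\delta\}=O(n^{-1/2})$ for each $\delta>0$.

\emph{Step 3: empirical calibration.} Let $\psi_i:\mc U\to[-1,1]$ be functions chosen on the basis of $O$, with $\E[\psi_i(U_i)|O]=0$. Put $T=\frac1n\sum_i\psi_i(U_i)$.

Draw a list $B$ of $\lceil K\log n\rceil$ independent uniform stages, include it in $S$, and let $\Theta=U_B$. The average of $\psi_i(U_i)$ over $B$ is a function of $(O,\Theta)$. For $K$ large, Hoeffding's inequality shows that it is within $\delta$ of $T$ with probability at least $1-1/n$. It follows that $|T-\E[T|O,\Theta]|\le3\delta$ with probability $1-O(1/n)$.

Since the rows are independent, a belief on $U_j$ is a linear function of the induced belief on $Z_j$. The update is Lipschitz, so
\[
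|\E[T|O,\Theta]|\le\frac1n\sum_j\|\PP_{U_j|O,\Theta}-\PP_{U_j|O}\|_1\le\frac Kn\sum_j\|\PP_{Z_j|O_{-j},\Theta}-\PP_{Z_j|O_{-j}}\|_1.
\]
By Pinsker's inequality and \eqref{eq:russo}, the right side has second moment $O(\log n/\sqrt n)$. Thus $\PP\{|T|>4\delta\}=O(\log n/\sqrt n)$.

\emph{Step 4: conclusion.} Let $\mc N$ be the compact set of laws of $(q,U,Z,V)$ under which $V$ is almost surely a best reply to $(q^Z,Z)$ and $\E\phi_\se\ge c$. No law in $\mc N$ satisfies all four conditions
\[
U\sim P,\qquad\PP_{Z|q,U}=P(\cdot|U),\qquad\PP_{U|q,Z,V}=q^Z,\qquad\E H(q^Z)\ge h.
\]
Otherwise, take $W=q$ and replace it by a plan of actions, as in Sec.~\ref{sec:char}. This would give $\bar\Phi^\star\ge c$.

By compactness, there are $\delta>0$ and finitely many Lipschitz test functions such that every law in $\mc N$ either violates one of the first three conditions by more than $\delta$ on one of these functions, or violates the fourth by more than $\delta$.

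When the encoder reaches $c$, the empirical law of $(q_i,U_i,Z_i,V_i)$ lies in $\mc N$. The four kinds of violation have probability $O(\log n/\sqrt n)$, by Chebyshev's inequality, Step 2, Step 3 and Lemma \ref{lem:entropy} respectively.

\subsection{Lower Bound}

Fix $u_0$ and put $y(u,z)=\UN\{u=u_0\}-P(u_0|z)$. By positivity, $|y|\ge y_0>0$. Take $\gamma$ and $m$ as in App.~\ref{app:tools}, and $0<\eta<c<\gamma y_0$. Let $\mc V=\{\pm1,\pm2\}$ and
\[
\phi_\sd=vy-\eta\UN\{|v|=2\},\qquad\phi_\se=vy\UN\{|v|=1\}.
\]
A small bet is a best reply only if the posterior mean of $y$ lies in $[-\eta,\eta]$. So $\bar\Phi^\star\le\eta<c$.

Use a Poisson list on the first $m$ stages, with $W=U$ and $a(u^m)=e^{mI(U;Z)}P(u^m)$. A list element $u^m$ has weight $x(u^m)=P(u^m|Z^m)/a(u^m)$. Put $X=x(U^m)$ and $y_i=y(U_i,Z_i)$. On heads, \eqref{eq:poisson} shows that the posterior mean of $y_i$ is
\begin{equation}\label{eq:mean}
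\bar y_i=\frac{Xy_i+R_i}{1+X+\Sigma},\qquad\Sigma=\sum_{\text{decoys}}x(u^m),\qquad R_i=\sum_{\text{decoys}}x(u^m)\,y(u_i,Z_i).
\end{equation}

The variable $\log X$ is a sum of $m$ centered i.i.d.\ terms. Some column of $P(z|u)$ is not constant, so its variance is of order $m$. The same holds conditionally on $Z^m$, outside a set of sequences of exponentially small probability, which we discard. The Berry--Esseen theorem gives
\begin{equation}\label{eq:window}
\PP\{n^{-1/16}\le X\le n^{-1/32}\}=\Omega(\log n/\sqrt n).
\end{equation}
It also shows that, given $Z^m$, the variable $\log X$ falls in any unit interval with probability $O(n^{-1/2})$.

Condition on the source, and put $t=n^{-1/4}$. For any function $\varphi$, the sum of $x\varphi$ over the decoys has mean $\E[\varphi(U^m)|Z^m]$. This has three consequences.
\begin{itemize}
\item The mean of $\Sigma$ is $1$.
\item The mean number of decoys of weight above $t$ is $\E[X^{-1}\UN\{X>t\}|Z^m]\le K/(t\sqrt n)=o(1)$. Here we sum over unit intervals, as in \cite[Lemma 47]{PPV}.
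\item The contribution of the remaining decoys to $R_i$ has variance at most $t$ and mean $\E[y_i\UN\{X\le t\}|Z^m]$. The $y_i$ are orthogonal given $Z^m$, so the squares of these means sum to at most $1$, by Bessel's inequality.
\end{itemize}
Therefore, with conditional probability $1-o(1)$, we have $\Sigma\le\sqrt n$, and $|R_i|\le n^{-1/10}$ for all but $n^{0.99}$ stages.

By \eqref{eq:mean} and \eqref{eq:window}, the following event has probability $\Omega(\log n/\sqrt n)$:
\[
n^{-1}\le\bar y_i\operatorname{sign}(y_i)\le2n^{-1/32}\quad\text{for all but $n^{0.99}$ of the stages }i\le m.
\]
Transmit the experiment as in App.~\ref{app:tools}. On this event, up to an exponentially small probability, every best reply plays $V_i=\operatorname{sign}(y_i)$ at those stages. The first $m$ stages then give the encoder at least $(\gamma y_0-o(1))n$ in total.

Given $(U^m,Y^n,Z^n,V^n)$ and the encoder's message, the utilities of the other stages are independent and centered. By Hoeffding's inequality, their sum exceeds $-n^{2/3}$ with conditional probability $1-o(1)$. Hence $p_n(c)=\Omega(\log n/\sqrt n)$.

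\end{document}
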